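\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Zero surgeries and doubly slice knots]{Zero surgeries, doubly slice knots and the Akbulut-Kirby conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a knot with the same $0$-surgery as a smoothly doubly slice knot is smoothly doubly slice in the standard 4-sphere. Hence the Akbulut-Kirby conjecture holds when one of the two knots is doubly slice, independently of the smooth Poincar\'{e} conjecture. The conjecture also holds when one knot bounds a ribbon disk with metabelian group. To prove these results, we compare the two meridians inside a closed 4-manifold containing the $0$-surgery. As an application, we show that the associated homotopy 4-spheres are invertible under connected sum. The conjecture for arbitrary slice knots remains open.
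\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A knot in $S^3$ is recovered from its $0$-surgery by a surgery on the meridian, and different knots can share the same $0$-surgery. It is therefore natural to ask which 4-dimensional properties of a knot depend only on this 3-manifold. In this paper we show that smooth double sliceness is such a property. As an application, we embed certain homotopy 4-balls into the standard 4-sphere. All manifolds and embeddings are smooth.

\subsection{The Akbulut-Kirby conjecture for slice knots}
Akbulut and Kirby conjectured that two knots with the same $0$-surgery are concordant (Problem 1.19 in \cite{K}). Yasui \cite{Y} disproved this by using cork twists, and Miller and Piccirillo \cite{MiP} gave counterexamples with diffeomorphic $0$-traces. No known counterexample involves a slice knot, so the following case remains.

\begin{conjecture}[Akbulut and Kirby, slice case]\label{conj:AK}
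A knot with the same $0$-surgery as a slice knot is slice.
\end{conjecture}

Such a knot bounds a disk in a homotopy 4-ball, and hence the conjecture would follow from the smooth 4-dimensional Poincar\'{e} conjecture (\cite{K, KM}). Manolescu and Piccirillo \cite{MP} turned this observation into a strategy for detecting exotic 4-spheres (see also \cite{DG, KS}). Since exotic 4-spheres have now been announced (e.g.\ \cite{O1, O2}), one can no longer expect to prove Conjecture~\ref{conj:AK} by that route. We do not use these announcements.

The conjecture holds for two knots with diffeomorphic $0$-traces, by the trace embedding lemma (\cite{KM, MiP}). It has also been verified for particular families and examples, by simplifying the corresponding homotopy 4-spheres (e.g.\ \cite{AT, N, OS}). Here we place a condition on the slice knot alone, and allow the other knot and the diffeomorphism of the $0$-surgeries to be arbitrary. Recall that a knot is \textit{doubly slice} if it is the intersection of an unknotted 2-sphere in $S^4$ with the equator.

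\begin{theorem}\label{intro:thm:ds}
If a knot $K'$ has the same $0$-surgery as a doubly slice knot $K$, then $K'$ is doubly slice. In particular, $K$ and $K'$ are concordant for any orientations.
\end{theorem}

For example, the theorem applies to $K=J\#-J$ for every knot $J$ (\cite{Z}). It follows from a characterization which does not mention the meridian.

\begin{theorem}\label{intro:thm:char}
A knot is doubly slice if and only if its $0$-surgery admits an embedding into $S^1\times S^3$ inducing an isomorphism on the first integral homology groups.
\end{theorem}

The ``only if'' part is well known, and in the topological category the converse follows from Freedman's theory \cite{FQ}. The point here is that the converse holds smoothly, with no appeal to the Poincar\'{e}, Schoenflies or unknotting conjectures.

The method also applies to knots which are not doubly slice, such as the stevedore knot. A general criterion is given in Theorem~\ref{thm:main}. The following is a special case.

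\begin{theorem}\label{intro:thm:metabelian}
Assume that a knot $K$ bounds a ribbon disk $D$ in $D^4$ such that $\pi_1(D^4-D)$ is metabelian. Then every knot with the same $0$-surgery as $K$ is slice.
\end{theorem}

We emphasize that these results are partial: we neither prove nor disprove Conjecture~\ref{conj:AK} for an arbitrary slice knot. Remark~\ref{rem:limit} explains where the argument stops.

\subsection{Applications to homotopy 4-spheres and satellite maps}
Let $D$ be a slice disk for $K$, and let $\varphi$ be a diffeomorphism from the $0$-surgery on $K'$ to that on $K$. Gluing the $0$-trace of $K'$ to the exterior of $D$ by $\varphi$ gives a homotopy 4-sphere $\Sigma(D,\varphi)$. These are the homotopy spheres considered in \cite{MP}. A homotopy 4-sphere $\Sigma$ is called \textit{invertible} if $\Sigma\#\Sigma'$ is diffeomorphic to $S^4$ for some $\Sigma'$.

\begin{theorem}\label{intro:thm:sphere}
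Let $D_1$ and $D_2$ be the two halves of an unknotted 2-sphere meeting the equator of $S^4$ in a knot $K$. Then for any $K'$ and $\varphi$ as above,
\begin{equation*}
\Sigma(D_1,\varphi)\,\#\,\Sigma(D_2,\varphi)\cong S^4,
\end{equation*}
where the summands are oriented compatibly with the two hemispheres. In particular, each $\Sigma(D_i,\varphi)$ is invertible, and its puncture embeds into $S^4$.
\end{theorem}

The closest earlier results known to us concern the square knot and the generalized square knots $T_{p,q}\#-T_{p,q}$. For these, the work of Gompf \cite{G}, Gompf, Scharlemann and Thompson \cite{GST}, and Meier and Zupan \cite{MZ} shows that certain homotopy spheres of this kind are standard. Our conclusion is weaker by the Schoenflies conjecture, but it holds for every doubly slice knot and every $\varphi$.

Let $P_{0,m}$ $(m\in\mathbb{Z})$ be the satellite maps of \cite{Y}, which include the Mazur pattern. If $P_{0,m}(J)$ is slice, then $J$ bounds a disk in a homotopy 4-ball (cf.\ Cochran, Davis and Ray \cite{CDR}). Under a stronger assumption we obtain a disk in the standard 4-ball.

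\begin{corollary}\label{intro:cor:satellite}
If $P_{0,m}(J)$ is doubly slice, or bounds a ribbon disk with metabelian group, then $J$ is slice.
\end{corollary}

In Section~\ref{sec:link} we discuss links. Theorem~\ref{intro:thm:ds} fails for them, but sliceness can still be deduced for boundary links.

The ingredients of our proofs are classical. Mazur \cite{Ma} exploited the fact that homotopic circles in a 4-manifold are isotopic, and the description of a 2-knot by surgery on a circle goes back to Gluck \cite{Gl} and Kervaire \cite{Ke}. We apply these ideas to two different disks bounded by the same knot, keeping track of the $0$-surgery as a hypersurface.

\section{Preliminaries and notations}\label{sec:preliminary}
In this section we fix notations and prove two elementary lemmas. For handlebodies and surgeries, see \cite{GS}. Diffeomorphisms need not preserve orientations. This causes no difficulty, since sliceness and double sliceness are preserved by mirroring and reversal.

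\subsection{Knots and slice disks}
For a knot $K$ in $S^3$, let $X(K)$ be its $0$-trace, and put $M(K)=\partial X(K)$. Let $\mu_K\subset M(K)$ be the core of the surgery solid torus. It is isotopic to a meridian of $K$ and generates $H_1(M(K);\mathbb{Z})\cong\mathbb{Z}$. We frame $\mu_K$ as the belt circle of the 2-handle. Then surgery on $\mu_K$ gives $S^3$, and the dual knot is $K$. Turned upside down, $X(K)$ consists of a collar of $M(K)$, a 2-handle along $\mu_K$, and a 4-handle.

The exterior $E(D)$ of a slice disk $D$ for $K$ has boundary $M(K)$. For a diffeomorphism $\varphi:M(K')\to M(K)$, we put
\begin{equation*}
\Sigma(D,\varphi)=E(D)\cup_\varphi X(K').
\end{equation*}
Thus the puncture of $\Sigma(D,\varphi)$ is $E(D)$ with a 2-handle attached along the framed knot $\varphi(\mu_{K'})$.

Exactly one of the two spin structures on $M(K)$ extends over $X(K)$. We say that $\varphi$ is \textit{even} if it matches these distinguished spin structures on $M(K')$ and $M(K)$ (cf.\ \cite{MP}).

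\subsection{2-knots}
For a 2-knot $S$ in $S^4$, we write $\pi(S)=\pi_1(S^4-S)$. We say that a knot $K$ is a \textit{cross-section} of $S$ if, after a diffeomorphism of $S^4$, the sphere $S$ meets the equator transversely in $K$. A cross-section is clearly slice.

The \textit{Gluck twist} along $S$ is the homotopy 4-sphere obtained by regluing the tubular neighborhood $S^2\times D^2$ of $S$ by the non-trivial element of $\pi_1(SO(3))$. It is diffeomorphic to $S^4$ when $S$ is a ribbon 2-knot (\cite{Gl, Ya}), in particular when $S$ is the double of a ribbon disk.

\begin{lemma}\label{lem:conjugate}
Let $G$ be a metabelian group whose abelianization is generated by the class of $\mu\in G$. Then every element with the same class as $\mu$ is conjugate to $\mu$.
\end{lemma}
\begin{proof}
Put $A=[G,G]$. Since $A$ is abelian and $G$ is generated by $A$ and $\mu$, the set $N=\{b\mu b^{-1}\mu^{-1}\mid b\in A\}$ is a normal subgroup of $G$. The quotient $G/N$ is abelian, and hence $N=A$. So any element $a\mu$ with $a\in A$ equals $b\mu b^{-1}$ for some $b\in A$.
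\end{proof}

\subsection{3-spheres in the 4-sphere}
It is not known whether every embedded 3-sphere in $S^4$ bounds a 4-ball. The following folklore argument shows that this does not affect cross-sections.

\begin{lemma}\label{lem:equator}
Let $Y\subset S^4$ be an embedded 3-sphere transverse to a closed surface $S$. Then there is a 3-sphere $Y^*\subset S^4$, ambient isotopic to the equator and transverse to $S$, such that $(Y^*,Y^*\cap S)$ is diffeomorphic to $(Y,Y\cap S)$.
\end{lemma}
\begin{proof}
Let $A$ and $B$ be the closures of the components of $S^4-Y$. Cap them with 4-balls to get closed manifolds $\widehat{A}$ and $\widehat{B}$, so that $\widehat{A}\#\widehat{B}\cong S^4$. The boundary sum $A\natural B$ is the complement of an open 4-ball in $\widehat{A}\#\widehat{B}$. Hence it is diffeomorphic to $D^4$ by the disk theorem \cite{P}.

Choose a small open 4-ball $U$ in $\operatorname{int}B-S$. Since $B$ misses a point of $S^4$, it has an orientation-preserving embedding into $U$. Denote the image by $B_0$. The manifold $B-\operatorname{int}B_0$ is connected, because $B$ and $\partial B_0$ are. We can therefore join $Y$ to $\partial B_0$ by a properly embedded arc in this manifold which misses $S$. Let $A^*$ be the union of $A$, $B_0$ and a thin neighborhood of the arc. Then $A^*\cong A\natural B\cong D^4$, and the disk theorem shows that $Y^*=\partial A^*$ is ambient isotopic to the equator. By construction, $Y^*$ is the connected sum of $Y$ with a 3-sphere disjoint from $S$, taken away from $S$. The claim follows.
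\end{proof}

\section{A description of cross-sections by $0$-surgeries}\label{sec:description}
In this section we describe a 2-knot together with a cross-section in terms of a 4-manifold, a hypersurface and a circle. The advantage of this description is that the circle can be changed while the other two are fixed.

Let $W$ be a closed oriented 4-manifold, and let $\gamma$ be a framed circle in $W$. We denote the result of surgery by
\begin{equation*}
W_\gamma=(W-S^1\times \operatorname{int}D^3)\cup (D^2\times S^2),
\end{equation*}
and call $S_\gamma=\{0\}\times S^2$ the \textit{belt sphere}. Note that $\pi_1(W_\gamma-S_\gamma)\cong\pi_1(W)$ by general position. Up to homotopy and orientations, $\gamma$ has two framings. Changing the framing changes $W_\gamma$ by the Gluck twist along $S_\gamma$.

If $\gamma$ is a framed knot in a closed oriented hypersurface $M\subset W$, then we frame $\gamma$ in $W$ by adding a normal vector of $M$.

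\begin{lemma}\label{lem:surgery}
In this situation, $W_\gamma$ contains the 3-manifold $M_\gamma$ obtained from $M$ by surgery on $\gamma$, and $S_\gamma$ meets $M_\gamma$ transversely in the dual knot. Furthermore, if $M$ splits $W$ into $E_1$ and $E_2$, then $M_\gamma$ splits $W_\gamma$ into the two manifolds obtained from $E_1$ and $E_2$ by attaching a 2-handle along $\gamma$.
\end{lemma}
\begin{proof}
Choose the framed neighborhood $S^1\times D^3$ of $\gamma$ so that it meets $M$ in $S^1\times D^2$, where $D^2\subset D^3$ is the equatorial disk. Then
\begin{equation*}
(M-S^1\times\operatorname{int}D^2)\cup (D^2\times S^1)\subset W_\gamma
\end{equation*}
is a copy of $M_\gamma$, and it meets $S_\gamma$ in $\{0\}\times S^1$. This proves the first claim.

For the second, let $D^3_i$ be the half ball on the side of $E_i$, and let $S^2_i$ be the corresponding hemisphere. Removing $S^1\times D^3_i$ from $E_i$ and taking the closure leaves a copy of $E_i$. In its boundary, $S^1\times S^2_i$ is the framed neighborhood of $\gamma$. The piece $D^2\times S^2_i$ is a 2-handle attached along this neighborhood.
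\end{proof}

Now let $S=D_1\cup D_2$ be a 2-knot meeting the equator $S^3$ transversely in a knot $K$. Choose a tubular neighborhood $D^2\times S^2$ of $S$ which meets $S^3$ in $D^2\times S^1$, where $S^1$ is the equator of $S^2$. The induced framing of $K$ extends over $D_1$, so it is the $0$-framing. We put
\begin{equation*}
W(S)=(S^4-\operatorname{int}D^2\times S^2)\cup (S^1\times D^3).
\end{equation*}
The exterior of $K$ in $S^3$, together with $S^1\times D^2\subset S^1\times D^3$, forms a copy of $M(K)$ in $W(S)$. The next proposition is immediate from the construction.

\begin{proposition}\label{prop:W}
The hypersurface $M(K)\subset W(S)$ has the following properties.
\begin{itemize}
\item It splits $W(S)$ into $E(D_1)$ and $E(D_2)$.
\item The framed circle $\mu_K$ is $S^1\times\{0\}$, and surgery on it gives $S^4$ with the belt sphere $S$.
\item We have $\pi_1(W(S))\cong\pi(S)$, with $\mu_K$ representing a meridian. In particular, the inclusion induces an isomorphism $H_1(M(K);\mathbb{Z})\to H_1(W(S);\mathbb{Z})$.
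\item If $S$ is unknotted, then $W(S)$ is diffeomorphic to $S^1\times S^3$.
\end{itemize}
\end{proposition}

We will need to compare the framings of two circles. The manifold $W(S)$ is spin, since both spin structures on $S^1\times S^2$ extend over $S^1\times D^3$. By the third property above, restriction is a bijection from its two spin structures to those of $M(K)$.

\begin{lemma}\label{lem:framing}
Let $\varphi:M(K')\to M(K)$ be an even diffeomorphism. If an ambient isotopy of $W(S)$ carries the circle $\gamma=\varphi(\mu_{K'})$ to $\mu_K$, then it also matches their framings.
\end{lemma}
\begin{proof}
Let $\mathfrak{s}$ be the spin structure on $W(S)$ whose restriction to $M(K)$ extends over $X(K)$. For any circle in $W(S)$, exactly one of the two framings has the property that $\mathfrak{s}$ extends over the corresponding 5-dimensional 2-handle. This choice of framing is preserved by ambient isotopies. For a framed knot in $M(K)$, the property holds if and only if $\mathfrak{s}|_{M(K)}$ extends over the 4-dimensional 2-handle along the knot. This is the case for $\mu_K$ by the choice of $\mathfrak{s}$, and for $\gamma$ because $\varphi$ is even.
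\end{proof}

For the unknotted sphere, the framing does not matter.

\begin{lemma}\label{lem:unknot}
Let $\gamma$ be a circle generating $H_1(S^1\times S^3;\mathbb{Z})$. For either framing, surgery on $\gamma$ gives $S^4$, and the belt sphere is unknotted.
\end{lemma}
\begin{proof}
The fundamental group is abelian, so $\gamma$ is freely homotopic to $S^1\times\{p\}$ up to orientation. Homotopic circles in a 4-manifold are ambient isotopic. Thus we may assume $\gamma=S^1\times\{p\}$, and the claim is clear for the product framing. Let $\rho_\theta$ be a non-trivial loop in the stabilizer $SO(3)\subset SO(4)$ of $p$. The diffeomorphism $(\theta,x)\mapsto(\theta,\rho_\theta x)$ fixes $\gamma$ and exchanges its two framings.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}
We first treat doubly slice knots.

\begin{proof}[Proof of Theorems~\ref{intro:thm:char} and \ref{intro:thm:ds}]
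If $K$ is doubly slice, then Proposition~\ref{prop:W} gives the required embedding of $M(K)$.

Conversely, suppose that $M(K)\subset S^1\times S^3$ induces an isomorphism on $H_1$. Then $\mu_K$ generates $H_1(S^1\times S^3;\mathbb{Z})$. By Lemma~\ref{lem:unknot}, surgery on $\mu_K$ gives $S^4$ with an unknotted belt sphere. By Lemma~\ref{lem:surgery}, this $S^4$ contains a 3-sphere meeting the belt sphere transversely in $K$. Lemma~\ref{lem:equator} shows that $K$ is a cross-section of the unknotted sphere. This proves Theorem~\ref{intro:thm:char}.

The condition in Theorem~\ref{intro:thm:char} depends only on the diffeomorphism type of $M(K)$. Hence Theorem~\ref{intro:thm:ds} follows.
\end{proof}

\begin{remark}
The same proof shows that $K'$ is doubly slice whenever $K$ is doubly slice and $M(K')$ has an embedding into $M(K)\times\mathbb{R}$ inducing an isomorphism on $H_1$.
\end{remark}

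\begin{proof}[Proof of Theorem~\ref{intro:thm:sphere}]
Let $S=D_1\cup D_2$ be any 2-knot meeting the equator in $K$, and put $\gamma=\varphi(\mu_{K'})$. By Lemma~\ref{lem:surgery} and Proposition~\ref{prop:W}, the 3-sphere $M(K)_\gamma$ splits $W(S)_\gamma$ into the punctures of $\Sigma(D_1,\varphi)$ and $\Sigma(D_2,\varphi)$. Since every diffeomorphism of $S^3$ extends over $D^4$ (\cite{C}), we obtain
\begin{equation}\label{eq:sum}
W(S)_\gamma\cong \Sigma(D_1,\varphi)\,\#\,\Sigma(D_2,\varphi).
\end{equation}
If $S$ is unknotted, then the left side is $S^4$ by Lemma~\ref{lem:unknot}.
\end{proof}

\begin{example}
Let $D$ be the standard ribbon disk for $J\#-J$, where $J$ is any knot. It is one half of the 1-twist spin of $J$, which is unknotted (\cite{Z}). Hence $\Sigma(D,\varphi)$ is invertible for every diffeomorphism $\varphi:M(K')\to M(J\#-J)$.

The exterior $E(D)$ has one 0-handle, $k$ 1-handles and $k-1$ 2-handles for some $k$. Turning it upside down gives a handle decomposition of $\Sigma(D,\varphi)$ without 1-handles. Its 2-handles are attached along a $k$-component link which contains $K'$ and has $0$-surgery $\#_k\,S^1\times S^2$. The trace of this link embeds into $S^4$, so the link is slice in $D^4$ by the trace embedding lemma.
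\end{example}

We next give the general criterion.

\begin{theorem}\label{thm:main}
Let $S=D_1\cup D_2$ be a 2-knot meeting the equator transversely in a knot $K$, and let $\varphi:M(K')\to M(K)$ be a diffeomorphism. Assume the following conditions.
\begin{itemize}
\item[(a)] The circle $\varphi(\mu_{K'})$ represents an element of $\pi_1(W(S))\cong\pi(S)$ conjugate to a meridian or its inverse.
\item[(b)] Either $\varphi$ is even, or the Gluck twist along $S$ is invertible.
\end{itemize}
Then $\Sigma(D_1,\varphi)$ and $\Sigma(D_2,\varphi)$ are invertible, and $K'$ is a cross-section of a 2-knot in $S^4$ with group $\pi(S)$. In particular, $K'$ is slice. If $\varphi$ is even, then $K'$ is a cross-section of $S$ itself.

Furthermore, condition $(a)$ holds for every $\varphi$ if $\pi(S)$ is metabelian.
\end{theorem}
\begin{proof}
Put $W=W(S)$ and $\gamma=\varphi(\mu_{K'})$. By (a), the circles $\gamma$ and $\mu_K$ are freely homotopic up to orientation, and hence ambient isotopic in $W$.

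If the isotopy matches their framings, then $(W_\gamma,S_\gamma)$ is diffeomorphic to $(S^4,S)$. By Lemma~\ref{lem:framing}, this is the case when $\varphi$ is even. Otherwise $W_\gamma$ is the Gluck twist along $S$. In either case $W_\gamma$ is invertible by (b). The formula \eqref{eq:sum} then shows that both $\Sigma(D_i,\varphi)$ are invertible.

By Lemma~\ref{lem:surgery}, $W_\gamma$ contains a 3-sphere $Y$ which meets $S_\gamma$ transversely in $K'$. If the framings did not match, take the connected sum of $W_\gamma$ with its inverse at a ball disjoint from $Y\cup S_\gamma$. The inverse is simply connected, so the fundamental group of the complement of $S_\gamma$ remains $\pi_1(W)\cong\pi(S)$. Now $Y$ and $S_\gamma$ lie in $S^4$, and Lemma~\ref{lem:equator} shows that $K'$ is a cross-section of $S_\gamma$.

Finally, $\gamma$ generates $H_1(W;\mathbb{Z})$ by Proposition~\ref{prop:W}. Thus the last claim follows from Lemma~\ref{lem:conjugate}.
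\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:thm:metabelian}]
Let $S$ be the double of $D$. Since $D$ is ribbon, the homomorphism $\pi_1(S^3-K)\to\pi_1(D^4-D)$ is surjective. Van Kampen's theorem therefore gives $\pi(S)\cong\pi_1(D^4-D)$, which is metabelian. Since $S$ is a ribbon 2-knot, its Gluck twist is $S^4$. Hence Theorem~\ref{thm:main} applies to every $\varphi$.
\end{proof}

\begin{example}
The usual ribbon disk for the stevedore knot has group $\langle t,a\mid tat^{-1}=a^2\rangle\cong\mathbb{Z}[\frac12]\rtimes\mathbb{Z}$, which is metabelian. Theorem~\ref{intro:thm:metabelian} applies to every knot bounding a ribbon disk with this group or with group $\mathbb{Z}$. Note that twisting the bands of a ribbon disk, or passing them through one another, does not change its group.
\end{example}

\begin{proof}[Proof of Corollary~\ref{intro:cor:satellite}]
For every knot $J$, Yasui constructed a knot $Q_{0,m}(J)$ which has the same $0$-surgery as $P_{0,m}(J)$ and is concordant to $J$ (Lemma~4.3 and Remark~4.2 in \cite{Y}). By Theorem~\ref{intro:thm:ds} or \ref{intro:thm:metabelian}, $Q_{0,m}(J)$ is slice. Hence so is $J$.
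\end{proof}

\begin{remark}\label{rem:limit}
Every ribbon knot is a cross-section of a 2-knot satisfying condition (b) for all $\varphi$. The difficulty lies in condition (a). The two meridians normally generate $\pi(S)$, and they are conjugate up to inversion in its maximal metabelian quotient. For a general $K$, we have no way to choose $S$ so that they are conjugate in $\pi(S)$ itself.

Theorem~\ref{thm:main} does restrict a counterexample to Conjecture~\ref{conj:AK}. If its diffeomorphism $\varphi$ is even, then condition (a) must fail for \textit{every} pair of slice disks for $K$.
\end{remark}

\section{Links}\label{sec:link}
In this section we discuss how much of the argument survives for links. We use the notation $M(L)$ for the $0$-surgery on a link $L$, and call the framed cores of the surgery solid tori its meridians.

An $n$-component link is \textit{strongly doubly slice} if it is the intersection of the equator with an $n$-component trivial link of 2-spheres, each of which meets the equator in one circle. Such a link is a boundary link. Indeed, disjoint 3-balls bounded by the spheres meet the equator in disjoint Seifert surfaces, together with closed components which can be discarded.

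For a group $G$, let $G_\omega$ be the intersection of the lower central series. Let $F_n$ be the free group of rank $n$. We use the following consequence of Stallings' theorem \cite{S}: a homomorphism $G\to F_n$ inducing an isomorphism on $H_1$ has kernel $G_\omega$.

\begin{lemma}\label{lem:boundary}
Let $L$ be an $n$-component boundary link, and put $G=\pi_1(M(L))$. Then $G/G_\omega$ is freely generated by suitably based meridians of $L$.
\end{lemma}
\begin{proof}
Cap off disjoint connected Seifert surfaces in $M(L)$. Their complement is connected. Thus the Pontryagin-Thom construction gives a homomorphism $G\to F_n$ sending suitably based meridians to a basis. It induces an isomorphism on $H_1$, and hence its kernel is $G_\omega$.
\end{proof}

\begin{proposition}\label{prop:link}
Let $L$ and $L'$ be $n$-component links with the same $0$-surgery. If $L$ is strongly doubly slice and $L'$ is a boundary link, then $L'$ is slice.
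\end{proposition}
\begin{proof}
As in Section~\ref{sec:description}, surgery on the trivial link of 2-spheres gives an embedding of $M=M(L)$ into $W=\#_n\,S^1\times S^3$. The meridians $\mu_1,\dots,\mu_n$ of $L$ are the standard circles in the summands. By Lemma~\ref{lem:unknot}, surgery on them gives $S^4$ for any framings.

Put $G=\pi_1(M)$, and let $\gamma_1,\dots,\gamma_n\subset M$ be the meridians of $L'$. The homomorphism $G\to\pi_1(W)\cong F_n$ factors through $G/G_\omega$. By Lemma~\ref{lem:boundary}, both systems of meridians, suitably based, are bases of this free group. They are therefore related by Nielsen transformations, and so are their images in $\pi_1(W)$.

Attach 5-dimensional 2-handles to $W\times[0,1]$ along the $\gamma_i\times\{1\}$. Homotopic links of circles in a 4-manifold are isotopic. Hence handle slides and isotopies realize the Nielsen transformations, and turn the attaching circles into the $\mu_i$ with some framings. It follows that surgery on the $\gamma_i$ gives $S^4$.

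Applying Lemma~\ref{lem:surgery} to each $\gamma_i$, we find a 3-sphere in this $S^4$ which meets the $n$ disjoint belt spheres in the $n$ components of $L'$. By Lemma~\ref{lem:equator}, we may take it to be the equator. Thus $L'$ is slice.
\end{proof}

For knots, the boundary link condition is automatic. For links, it is not determined by the $0$-surgery, and Theorem~\ref{intro:thm:ds} fails for this reason.

\begin{example}
The standard ribbon disk for the square knot has two minima and one saddle, and its group is the trefoil group. Its exterior is thus obtained from $\natural_2\,S^1\times D^3$ by attaching a 2-handle along a circle $r$, where $F_2/\langle\!\langle r\rangle\!\rangle$ is non-abelian. Attaching a further 2-handle along a meridian $\mu$ of the disk gives $D^4$.

The link $L'\subset S^3$ dual to $r\cup\mu$ therefore has an integral surgery $\#_2\,S^1\times S^2$, which must be the $0$-surgery for homological reasons. Its meridians are $r$ and $\mu$. If $L'$ were a boundary link, then $r$ would belong to a basis of $F_2$ by Lemma~\ref{lem:boundary}, and $F_2/\langle\!\langle r\rangle\!\rangle$ would be cyclic. Hence $L'$ has the same $0$-surgery as the 2-component unlink, but it is not strongly doubly slice.
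\end{example}

\begin{thebibliography}{GST}
\bibitem[AT]{AT} T. Abe and M. Tange, \textit{A construction of slice knots via annulus twists}, Michigan Math. J. \textbf{65} (2016), 573--597.
\bibitem[C]{C} J. Cerf, \textit{Sur les diff\'{e}omorphismes de la sph\`{e}re de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. \textbf{53}, Springer, 1968.
\bibitem[CDR]{CDR} T. D. Cochran, C. W. Davis and A. Ray, \textit{Injectivity of satellite operators in knot concordance}, J. Topol. \textbf{7} (2014), 948--964.
\bibitem[DG]{DG} N. M. Dunfield and S. Gong, \textit{Ribbon concordances and slice obstructions: experiments and examples}, preprint, 2025.
\bibitem[FQ]{FQ} M. H. Freedman and F. Quinn, \textit{Topology of 4-manifolds}, Princeton Univ. Press, 1990.
\bibitem[Gl]{Gl} H. Gluck, \textit{The embedding of two-spheres in the four-sphere}, Trans. Amer. Math. Soc. \textbf{104} (1962), 308--333.
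\bibitem[G]{G} R. E. Gompf, \textit{Killing the Akbulut-Kirby 4-sphere, with relevance to the Andrews-Curtis and Schoenflies problems}, Topology \textbf{30} (1991), 97--115.
\bibitem[GST]{GST} R. E. Gompf, M. Scharlemann and A. Thompson, \textit{Fibered knots and potential counterexamples to the Property 2R and Slice-Ribbon Conjectures}, Geom. Topol. \textbf{14} (2010), 2305--2347.
\bibitem[GS]{GS} R. E. Gompf and A. I. Stipsicz, \textit{4-manifolds and Kirby calculus}, Grad. Stud. Math. \textbf{20}, Amer. Math. Soc., 1999.
\bibitem[Ke]{Ke} M. A. Kervaire, \textit{Les n\oe uds de dimensions sup\'{e}rieures}, Bull. Soc. Math. France \textbf{93} (1965), 225--271.
\bibitem[K]{K} R. Kirby (ed.), \textit{Problems in low-dimensional topology}, Geometric topology (Athens, GA, 1993), Amer. Math. Soc., 1997, 35--473.
\bibitem[KM]{KM} R. Kirby and P. Melvin, \textit{Slice knots and property R}, Invent. Math. \textbf{45} (1978), 57--59.
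\bibitem[KS]{KS} M. Kuzbary and R. Stees, \textit{Zero surgeries on links}, arXiv:2612.08320.
\bibitem[MP]{MP} C. Manolescu and L. Piccirillo, \textit{From zero surgeries to candidates for exotic definite 4-manifolds}, J. Lond. Math. Soc. \textbf{108} (2023), 2001--2036.
\bibitem[Ma]{Ma} B. Mazur, \textit{A note on some contractible 4-manifolds}, Ann. of Math. \textbf{73} (1961), 221--228.
\bibitem[MZ]{MZ} J. Meier and A. Zupan, \textit{Generalized square knots and homotopy 4-spheres}, J. Differential Geom. \textbf{122} (2022), 69--129.
\bibitem[MiP]{MiP} A. N. Miller and L. Piccirillo, \textit{Knot traces and concordance}, J. Topol. \textbf{11} (2018), 201--220.
\bibitem[N]{N} K. Nakamura, \textit{Trace embeddings from zero surgery homeomorphisms}, J. Topol. \textbf{16} (2023), 1641--1664.
\bibitem[OS]{OS} T. Oliveira-Smith, \textit{A Dunfield--Gong 4-sphere is standard}, arXiv:2603.23717.
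\bibitem[O1]{O1} OpenAI, \textit{Exotic four-spheres detected by Khovanov homology}, preprint, December 4, 2026.
\bibitem[O2]{O2} OpenAI, \textit{The connected-sum monoid of smooth homotopy four-spheres}, preprint, December 4, 2026.
\bibitem[P]{P} R. S. Palais, \textit{Extending diffeomorphisms}, Proc. Amer. Math. Soc. \textbf{11} (1960), 274--277.
\bibitem[S]{S} J. Stallings, \textit{Homology and central series of groups}, J. Algebra \textbf{2} (1965), 170--181.
\bibitem[Ya]{Ya} T. Yanagawa, \textit{On ribbon 2-knots. The 3-manifold bounded by the 2-knots}, Osaka J. Math. \textbf{6} (1969), 447--464.
\bibitem[Y]{Y} K. Yasui, \textit{Corks, exotic 4-manifolds and knot concordance}, arXiv:1505.02551.
\bibitem[Z]{Z} E. C. Zeeman, \textit{Twisting spun knots}, Trans. Amer. Math. Soc. \textbf{115} (1965), 471--495.
\end{thebibliography}

\end{document}
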